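\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathscr O}
\newcommand{\HH}{\mathscr H}
\newcommand{\hq}{/\!\!/}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title[Analytic quotients by algebraic groups]{Algebraicity of analytic quotients by arbitrary algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a complex algebraic group $G$ act on an irreducible algebraic space, and let $U$ be an invariant subset that is open in the Euclidean topology. We consider invariant holomorphic maps from $U$ onto an algebraic space $Q$ that are proper modulo $G$. We show that $U$ is Zariski-open and the map is algebraic whenever $Q$ is a curve or carries no transcendental meromorphic function. Neither reductivity, normality, nor compactness is assumed. If $G$ acts cocompactly on $U$, then $U$ is Zariski-open and has a complete algebraic quotient which is categorical among complex spaces. For reductive groups, analytic Hilbert quotients as above are good quotients. This last conclusion fails for every non-reductive linear algebraic group.
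\end{abstract}
\maketitle

\section{Introduction and statement of main results}
Given an action of a complex algebraic group $G$ on a variety $X$, complex analysis and K\"ahler geometry produce quotients of invariant subsets $U\subset X$ that are open in the Euclidean topology. One would like to know when these quotients belong to algebraic geometry. Write $\HH$ for sheaves of holomorphic functions and $\OO$ for sheaves of regular functions. An invariant holomorphic surjection $\pi:U\to Q$ is an \emph{analytic Hilbert quotient} if it is locally Stein and $(\pi_*\HH_U)^G=\HH_Q$. An invariant surjective morphism is a \emph{good quotient} if it is affine and $(\pi_*\OO_U)^G=\OO_Q$.

The comparison of analytic and algebraic quotients was studied by Bia{\l}ynicki-Birula and Sommese \cite{BBS} for $\C^*$ and $SL_2(\C)$, and by Heinzner--Migliorini \cite{HM} and Greb \cite{G1} for momentum map quotients. The main theorem of \cite{G2} assumes that $G$ is reductive, $X$ is normal, $U$ is analytically Zariski-open, and the analytic Hilbert quotient $Q$ is projective. It concludes that $U$ is Zariski-open and $\pi$ is a good quotient. The strongest published version known to us is \cite[Thm.~1.1]{G3}, where $Q$ is only required to be compact.

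In this paper we drop the assumptions on $X$ and $U$ and admit many non-compact $Q$. We also allow $G$ to be any algebraic group, and find that affineness of $\pi$ is the only conclusion which is lost.

Call a subset of a $G$-space \emph{cocompact} if it equals $G\cdot C$ for a compact set $C$. Call an invariant continuous map \emph{$G$-proper} if preimages of compact sets are cocompact. Analytic Hilbert quotients by reductive groups are always $G$-proper (Lemma~\ref{lem:sat}). Let $Q^h$ denote the complex space associated with an algebraic space $Q$. We say that an irreducible $Q$ has the \emph{Chow property} if the following holds: whenever $\Omega$ is a connected open subset of a projective manifold and $\psi:\Omega\to Q^h$ is a proper holomorphic surjection, $\Omega$ is Zariski-open and $\psi$ is a morphism. Our main result is:

\begin{thm}\label{thm:main}
Let $G$ be a complex algebraic group, $X$ a $G$-irreducible algebraic $G$-space, and $U\subset X^h$ an invariant open subset. Let $Q$ have the Chow property, and let $\pi:U\to Q^h$ be a $G$-proper holomorphic surjection. Then
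\begin{enumerate}
\item $U$ is Zariski-open in $X$, and $\pi$ is a morphism,
\item $(\pi_*\OO_U)^G$ is coherent, and its analytification is $(\pi_*\HH_U)^G$,
\item if $G$ is reductive and $\pi$ is an analytic Hilbert quotient, then $\pi$ is a good quotient.
\end{enumerate}
\end{thm}

The Chow property is a special case of (1) for the trivial group, so it is the weakest hypothesis on $Q$ under which the theorem can hold. (We do not claim that it remains necessary when only analytic Hilbert quotients are admitted.) It is much weaker than completeness:

\begin{prop}\label{prop:chow}
An irreducible algebraic space $Q$ has the Chow property if
\begin{enumerate}
\item[(a)] every meromorphic function on $Q^h$ is rational, or
\item[(b)] $\dim Q=1$.
\end{enumerate}
\end{prop}

By Levi's extension theorem, (a) holds for the complement of a Zariski-closed subset of codimension at least two in a complete irreducible space. Examples are the smooth locus of a normal complete variety and the moduli spaces $\mathcal A_g$ for $g\ge2$ and $\mathcal M_g$ for $g\ge 3$.

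In the compact case even the existence of a quotient need not be assumed, although categorical quotients do not exist in general \cite{AH}.

\begin{thm}[Quotients of cocompact open sets]\label{thm:cocompact}
Let $G$ be a complex algebraic group, $X$ an algebraic $G$-space, and $U\subset X^h$ a cocompact open subset. Then
\begin{enumerate}
\item $U$ is Zariski-open,
\item the image of any invariant holomorphic map $f$ from $U$ to a complex space is an analytic subset, it is the analytification of a complete algebraic space $Z$, and $f:U\to Z$ is a morphism,
\item there is an invariant morphism $\pi$ from $U$ onto a complete algebraic space $Q$ which is a categorical quotient both among algebraic spaces and among complex spaces. It satisfies $(\pi_*\OO_U)^G=\OO_Q$ and $(\pi_*\HH_U)^G=\HH_Q$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:reductive}
Let a reductive group $G$ act on an algebraic space $X$. If an invariant open subset $U\subset X^h$ has a compact analytic Hilbert quotient, then $U$ is Zariski-open, and the quotient map is a good quotient onto a complete algebraic space.
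\end{cor}

It is natural to ask whether Theorem~\ref{thm:main}(3) also extends to other linear groups. It extends to none of them.

\begin{thm}\label{thm:sharp}
Let $G$ be a non-reductive linear algebraic group. There is a smooth $G$-irreducible variety $U$ with a free cocompact $G$-action whose categorical quotient $\pi:U\to Q$ has the following properties: $Q$ is a smooth projective surface, every fibre is a union of at most four closed orbits, $\pi^h$ is an analytic Hilbert quotient, and $\pi$ is not affine.
\end{thm}

Here is an outline of the proof of Theorem~\ref{thm:main}. As in \cite{G1,G2}, we compare $\pi$ with a Rosenlicht quotient. In Section~\ref{sec:flat} we make the family of generic orbit closures flat. This turns a $G$-proper map on $U$ into a proper map on an open subset of a projective manifold, to which the Chow property applies.

The \emph{Openness Theorem} of Section~\ref{sec:open} carries algebraicity from the generic orbits to all orbits. Such a step is needed because subspaces of $Q$ do not inherit the Chow property. Flat families of orbit closures are a classical tool. Zhang \cite{Zh} recently combined them with an open-and-closed argument, close to ours, to prove that a stack of finite type has only finitely many universally closed Zariski-open substacks.

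The \emph{Coherence Theorem} of Section~\ref{sec:coh} uses an injectivity result of Neeman, which also enters \cite[Sect.~9]{G2}. For purely algebraic coherence results of this kind see \cite{HLP}. The \emph{Affineness Theorem} of Section~\ref{sec:aff} follows the \'etale slice strategy of \cite{G2,G3}, with the slices supplied by Alper, Hall and Rydh \cite{AHR}. That section also contains the proof of Theorem~\ref{thm:sharp}. Theorem~\ref{thm:cocompact} and its applications make up the last part.

\part{Tools}
\section{Notation and preliminaries}
\subsection{Complex spaces and algebraic spaces}
Complex spaces are reduced, Hausdorff, and second countable. Algebraic spaces are reduced, separated, and of finite type over $\C$. The words \emph{open}, \emph{closed}, and \emph{compact} refer to the Euclidean topology. Algebraic groups need not be linear or connected, and $G^0$ is the identity component of $G$. A space is \emph{$G$-irreducible} if $G$ permutes its irreducible components transitively. We use the following standard facts.
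\begin{enumerate}
\item[(A1)] Images of constructible sets are constructible. A constructible set has the same closure in both topologies, so it is Zariski-open if it is open. Irreducible components are the same in both categories \cite[Exp.~XII]{SGA}.
\item[(A2)] A morphism is proper, resp.\ \'etale, if and only if its analytification is proper, resp.\ locally biholomorphic. Analytification of sheaves is exact and faithful, and commutes with proper direct images of coherent sheaves \cite[Exp.~XII]{SGA}. Flat holomorphic maps are open \cite[Ch.~3]{Fis}.
\item[(A3)] Analytification is an equivalence between complete algebraic spaces and compact Moishezon spaces \cite[Thm.~7.3]{Ar}. Holomorphic images of compact Moishezon spaces are Moishezon \cite[\S3]{Ue}.
\item[(A4)] For any morphism $f$ and coherent sheaf $\mathscr F$, the map $(f_*\mathscr F)^h\to f^h_*\mathscr F^h$ is injective \cite{N1}.
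\end{enumerate}
Neeman states (A4) for schemes. It extends to algebraic spaces because it is \'etale local on the target, and $f_*\mathscr F$ embeds into $(fe)_*e^*\mathscr F$ for an \'etale cover $e$ of the source.

\begin{lemma}\label{lem:graph}
A holomorphic map $X^h\to Z^h$ with constructible graph is a morphism.
\end{lemma}
\begin{proof}
The graph is closed, hence Zariski-closed. Give it the reduced structure. Its projection to $X$ is biholomorphic, hence \'etale and bijective, hence an isomorphism.
\end{proof}

\subsection{Analytic Hilbert quotients by reductive groups}\label{subsec:slice}
Let $G$ be reductive and let $\pi:U\to Q$ be an analytic Hilbert quotient. The following facts are proved in \cite{Sn,He}. Every invariant holomorphic map factors through $\pi$. Each fibre contains a unique closed orbit $G\cdot x$, and $H=G_x$ is reductive. By the holomorphic slice theorem, there is an $H$-invariant locally closed analytic set $S\ni x$ such that $G\times_HS\to U$ is biholomorphic onto the preimage of an open subset of $Q$. Moreover, $S$ embeds equivariantly into an $H$-module $V$, with $x\mapsto0$. We also recall that the analytification of the good quotient of an affine $G$-variety is an analytic Hilbert quotient \cite{Lu}.

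Fix a maximal compact subgroup $K\subset H$ and a $K$-invariant Hermitian norm on $V$. Put $S_\varepsilon=\{s\in S:\|s\|<\varepsilon\}$. The next lemma is well known; we include the Kempf--Ness argument.

\begin{lemma}\label{lem:sat}
Every invariant open neighbourhood of $x$ contains $\pi^{-1}(D)$ for some open neighbourhood $D$ of $\pi(x)$. In particular, $\pi$ is $G$-proper.
\end{lemma}
\begin{proof}
Let $P_i$ be homogeneous generators of $\C[V]^H$, of degrees $d_i>0$. They have no common zero other than $0$ on the closed cone
\[M=\{v\in V:\|hv\|\ge\|v\|\text{ for all }h\in H\}.\]
So $\max_i|P_i(v)|^{1/d_i}\ge\delta\|v\|$ on $M$ for some $\delta>0$. Every $H$-orbit closure meets $M$. Hence the orbit of $s\in S$ meets $S_\varepsilon$ if $|P_i(s)|<(\delta\varepsilon)^{d_i}$ for all $i$. The $P_i$ induce holomorphic functions near $\pi(x)$, so these inequalities define a neighbourhood $D$ with $\pi^{-1}(D)\subset G\cdot S_\varepsilon$. This proves the first claim.

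In particular, $\pi^{-1}(D)\subset G\cdot C$ for a compact neighbourhood $C$ of $x$ and a suitable $D$. Every compact subset of $Q$ is covered by finitely many such $D$, which gives the second claim.
\end{proof}

\section{Flat Rosenlicht models}\label{sec:flat}
In this section $G$ is connected and $X$ is an irreducible algebraic $G$-space.

\begin{prop}\label{prop:model}
There are a connected projective manifold $Y$, dense Zariski-open subsets $X_0\subset X$ and $Y_0\subset Y$, and a smooth surjective morphism $p:X_0\to Y_0$ whose fibres are $G$-orbits, with the following properties. Let $\Gamma\subset X\times Y$ be the closure of the graph of $p$, with projections $r:\Gamma\to X$ and $q:\Gamma\to Y$. Then $r$ is proper and surjective, $q$ is flat, and
\[q^{-1}(y)=\overline{p^{-1}(y)}\times\{y\}\qquad\text{for all }y\in Y_0.\]
\end{prop}
\begin{proof}
The largest Zariski-open subspace of $X$ that is a smooth scheme is dense and invariant. Rosenlicht's theorem \cite{Ro} and generic smoothness give $p$, with $Y_0$ smooth and affine. Choose a projective completion $Y$ and shrink $Y_0$ so that $q$ is flat over it.

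By Raynaud--Gruson \cite[Part~I, \S\S5.2, 5.7]{RG}, the strict transform of $\Gamma$ becomes flat after a blow-up of $Y$ with centre outside $Y_0$. Resolve the singularities of the new base without changing $Y_0$. The pulled-back family is flat, so its part over $Y_0$ is schematically dense. Hence it is again the closure of the graph of $p$.

The non-empty fibres of $q$ have pure dimension $\dim X-\dim Y$. The complement of the graph in $\Gamma$ has dimension less than $\dim X$, so it contains no component of a general fibre. Shrinking $Y_0$ and $X_0$ once more finishes the proof.
\end{proof}

The group $G$ acts on $\Gamma$ through the first factor.

\begin{lemma}\label{lem:descent}
Let $\Gamma'\subset\Gamma^h$ be invariant and open, and let $\varphi:\Gamma'\to Z$ be an invariant holomorphic map. Then $\Omega=q(\Gamma')$ is open, and $\varphi=\psi\circ q$ for a unique holomorphic map $\psi:\Omega\to Z$. For $y\in\Omega\cap Y_0$ we have $p^{-1}(y)\times\{y\}\subset\Gamma'$.
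\end{lemma}
\begin{proof}
Being flat, $q$ is open. For $y\in\Omega\cap Y_0$, the invariant open set $\Gamma'$ meets the closure of the orbit $p^{-1}(y)\times\{y\}$, so it contains this orbit. Thus $\varphi$ is constant on $\Gamma'\cap q^{-1}(y)$.

Now take two points of $\Gamma'$ in an arbitrary fibre of $q$, with open neighbourhoods $N_1,N_2\subset\Gamma'$. The open set $q(N_1)\cap q(N_2)$ meets $Y_0$, so $\varphi(N_1)\cap\varphi(N_2)\ne\emptyset$. As $Z$ is Hausdorff, the two points have the same image. This defines $\psi$. It is continuous because $q$ is open, and holomorphic on $\Omega\cap Y_0$ because $p$ has local holomorphic sections. By Riemann's extension theorem it is holomorphic.
\end{proof}

\begin{lemma}\label{lem:proper}
Let $U\subset X^h$ be invariant and open, let $\pi:U\to Z$ be $G$-proper and holomorphic, and put $\Omega=q(r^{-1}U)$. Then $U\cap X_0=p^{-1}(\Omega\cap Y_0)$, and there is a proper holomorphic map $\psi:\Omega\to Z$ with $\psi q=\pi r$ on $r^{-1}U$.
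\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:descent} to $\pi r$. It remains to check properness. If $C'\subset Z$ is compact and $\pi^{-1}(C')=G\cdot C$ with $C$ compact, then $\psi^{-1}(C')=q(r^{-1}C)$ is compact.
\end{proof}

\section{Spaces with the Chow property}
\begin{proof}[Proof of Proposition~\ref{prop:chow}]
Let $\Omega$ be a connected open subset of a connected projective manifold $Y\subset\PP^n$, and let $\psi:\Omega\to Q^h$ be a proper holomorphic surjection.

(a) The graph $A$ of $\psi$ is an irreducible closed analytic subset of $\PP^n\times Q^h$. By (A1) and Lemma~\ref{lem:graph}, it suffices to show that $A$ is algebraic. The forms of degree $d$ vanishing on $A$ make up a coherent subsheaf
\[\mathscr I_d=(\mathrm{pr}_Q)_*\mathscr I_A(d)\subset\HH_Q^N.\]
Fix a non-empty relatively compact open set $D\subset Q^h$. By \cite{GR} we can choose $d$ such that $\mathscr I_d$ generates $\mathscr I_A(d)$ over $D$.

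Near a general point $\mathscr I_d$ is a subbundle, so some coordinate projection $\mathscr I_d\to\HH_Q^m$ is an isomorphism near some point. Since $Q^h$ is irreducible, the kernel and cokernel have nowhere dense support. The projection therefore becomes an isomorphism after tensoring with the sheaf of meromorphic functions. The preimages of the standard basis are forms whose coefficients are global meromorphic functions, hence rational functions. They generate $\mathscr I_d$ on a dense open set.

It follows that, over a non-empty open subset of $D$, the set $A$ agrees with a Zariski-closed set $A'\subset\PP^n\times Q$. This part of $A$ is non-empty because $\psi$ is surjective. So $A$ is an irreducible component of $(A')^h$, and hence algebraic.

(b) Lifting $\psi$ to the normalisation, we may assume that $Q$ is smooth. Let $\Omega\to S\to Q^h$ be the Stein factorisation. Then $S$ is a connected Riemann surface, finite of some degree $d$ over $Q^h$. The fibres of $\Omega\to S$ are infinitely many pairwise disjoint connected divisors on $Y$. For any such family there is a morphism $h$ from $Y$ onto a smooth projective curve $B$, with connected fibres, which maps each member to a point \cite{BPS}.

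The induced map $S\to B$ is non-constant, so each fibre of $\Omega\to S$ is open and closed in a fibre of $h$. Hence $S\to B$ is an open embedding and $\Omega=h^{-1}(S)$.

Remove small discs around the $s$ punctures of $Q$, with boundaries avoiding the branch points. The preimage of the remainder is a bordered subsurface of $B$ with at most $ds$ boundary circles. Its Euler characteristic is thus bounded below independently of the discs. By the Riemann--Hurwitz formula, $S\to Q^h$ has finitely many branch points. By Riemann's existence theorem it is a finite morphism of algebraic curves. The injective map $S\to B$ has no essential singularity at the punctures, so it is a morphism as well. The claim follows.
\end{proof}

\begin{ex}
Suppose that $Q_1$ carries a non-constant holomorphic function $f$. Replacing $f$ by $e^f$ if necessary, we may assume that $f$ is not regular. Then $(z,t)\mapsto(z,t+f(z))$ is a non-algebraic automorphism of $Q_1\times\PP^1$. It is an analytic Hilbert quotient for the trivial group, so Theorem~\ref{thm:main} fails for $Q_1\times\PP^1$. In particular, (b) does not extend to surfaces.
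\end{ex}

\part{Proof of the main result}
\section{Zariski-openness and algebraicity of the quotient map}\label{sec:open}

\begin{thm}[Openness Theorem]\label{thm:open}
Let $X$ be an algebraic $G$-space, $U\subset X^h$ an invariant open subset, $Q$ an algebraic space, and $\pi:U\to Q^h$ a $G$-proper holomorphic map. Suppose that the graph of $\pi$ equals $\Delta\cap(U\times Q)$ for a Zariski-closed set $\Delta\subset X\times Q$. Then $U$ is Zariski-open and $\pi$ is a morphism.
\end{thm}
\begin{proof}
By (A1) and Lemma~\ref{lem:graph} it suffices to show that $U$ is constructible. A $G$-proper map is $G^0$-proper, so we may take $G$ connected. The hypotheses pass to invariant Zariski-closed subspaces of $X$. By Noetherian induction, it is therefore enough to prove the following: if $X$ is irreducible and $U\neq\emptyset$, then $U$ contains a non-empty invariant Zariski-open set.

Use the notation of Proposition~\ref{prop:model} and Lemma~\ref{lem:proper}. The set
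\[\Theta=(p\times\mathrm{id})\bigl(\Delta\cap(X_0\times Q)\bigr)\subset Y_0\times Q\]
is constructible. Since $p^{-1}(\Omega\cap Y_0)\subset U$, it agrees with the graph of $\psi$ over the non-empty open set $\Omega\cap Y_0$. The points of $Y_0$ over which $\Theta$ has exactly one point thus form a Zariski-dense constructible set. As the characteristic is zero, $\Theta$ is the graph of a morphism $\gamma:Y_1\to Q$ over some dense Zariski-open $Y_1\subset Y_0$. We have $\gamma=\psi$ on $\Omega\cap Y_1$.

Suppose that $y_k\in\Omega\cap Y_1$ converges to $y\in Y_1$. Then $\psi(y_k)$ converges to $\gamma(y)$, and properness of $\psi$ gives $y\in\Omega$. So $\Omega\cap Y_1$ is non-empty, open, and closed in the connected space $Y_1$. Hence $Y_1\subset\Omega$, and $p^{-1}(Y_1)\subset U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The irreducible components $X_i$ of $X$ are permuted transitively, so each $U\cap X_i$ maps onto $Q$. It suffices to show that the graph of $\pi$ is constructible over each $X_i$. We may therefore assume that $G$ is connected and $X$ is irreducible.

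Lemma~\ref{lem:proper} gives a proper surjection $\psi:\Omega\to Q^h$. The countably many connected components of $\Omega$ have analytic images, so one of them maps onto $Q^h$. By the Chow property, this component is Zariski-open in $Y$ and $\psi$ is a morphism on it. Being dense, it is all of $\Omega$.

Let $\Delta$ be the image of $\Gamma\cap(X\times\Omega)$ under the proper morphism $\mathrm{id}\times\psi$. It is Zariski-closed in $X\times Q$. Since $r$ is surjective and $\psi q=\pi r$ on $r^{-1}U$, the set $\Delta\cap(U\times Q)$ is the graph of $\pi$. Now apply Theorem~\ref{thm:open}.
\end{proof}

\section{Coherence of the sheaf of invariants}\label{sec:coh}
Part (2) of Theorem~\ref{thm:main} follows from part (1) and the next result.

\begin{thm}[Coherence Theorem]\label{thm:coh}
Let $\pi:U\to Q$ be an invariant morphism of algebraic spaces such that $\pi^h$ is $G$-proper. Then $(\pi_*\OO_U)^G$ is coherent, and $\bigl((\pi_*\OO_U)^G\bigr)^h\to(\pi^h_*\HH_U)^G$ is an isomorphism.
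\end{thm}
\begin{proof}
Taking invariants under the finite group $G/G^0$ commutes with analytification, so we may assume that $G$ is connected. Apply Proposition~\ref{prop:model} to each irreducible component of $U$ and take disjoint unions. We obtain a proper surjection $r:\Gamma\to U$ and a flat surjection $q:\Gamma\to\Omega$, where $\Omega$ is Zariski-open in $Y$. The map $\psi:\Omega\to Q$ of Lemma~\ref{lem:proper} has the constructible graph $(q,\pi r)(\Gamma)$, so it is a proper morphism.

As $U$ is reduced, $\OO_U$ embeds into $r_*\OO_\Gamma$. Let $\mathscr C$ be the coherent cokernel. Pulling back by $q$, define
\[\mathscr K=\ker\bigl(\psi_*\OO_\Omega\hookrightarrow\pi_*r_*\OO_\Gamma\to\pi_*\mathscr C\bigr).\]
This is a quasi-coherent subsheaf of a coherent sheaf, hence coherent. It is contained in the quasi-coherent sheaf $\mathscr A=(\pi_*\OO_U)^G$. By (A2), and by (A4) applied to $\mathscr C$,
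\[\mathscr K^h=\ker\bigl(\psi^h_*\HH_\Omega\to\pi^h_*(r^h_*\HH_\Gamma/\HH_U)\bigr).\]
The right-hand side consists of the sections of $\pi^h_*\HH_U$ whose pull-back to $\Gamma$ comes from $\Omega$. By Lemma~\ref{lem:descent} these are exactly the invariant sections.

Thus the composition $\mathscr K^h\to\mathscr A^h\to(\pi^h_*\HH_U)^G$ is bijective. The second map is injective by (A4), so both maps are bijective. By faithfulness, $\mathscr A=\mathscr K$.
\end{proof}

\section{Affineness of the quotient map}\label{sec:aff}
\subsection{Reductive groups}
The following result completes the proof of Theorem~\ref{thm:main}. For normal $U$ and complete $Q$ it is contained in \cite{G3}.

\begin{thm}[Affineness Theorem]\label{thm:aff}
Let $G$ be reductive, and let $\pi:U\to Q$ be an invariant morphism of algebraic spaces such that $\pi^h$ is an analytic Hilbert quotient. Then $\pi$ is a good quotient.
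\end{thm}
\begin{proof}
Fix a point of $Q$, and choose $x$, $H$, $K$, $S$ over it as in Section~\ref{subsec:slice}. Since $H$ is reductive, \cite[Thm.~1.1 and \S4.2]{AHR} provides an affine $G$-variety $W$, a point $w\in W$ with closed orbit and stabiliser $H$, and an equivariant \'etale morphism $\varphi:W\to U$ with $\varphi(w)=x$. Let $\rho:W\to B=W\hq G$ be the good quotient. Then $\pi\varphi=\bar\varphi\rho$ for a holomorphic map $\bar\varphi:B\to Q$, which is a morphism by Lemma~\ref{lem:graph}.

\emph{Step 1: $\varphi$ is injective on an invariant neighbourhood of $w$.} The map $S'=\varphi^{-1}(S)\to S$ is a local homeomorphism, and $\varphi^{-1}(G\cdot S)=G\times_HS'$. Choose a $K$-invariant open neighbourhood $N$ of $w$ in $S'$ that maps homeomorphically onto some $S_\varepsilon$. Then $G\cdot N$ is open in $W$.

Suppose that $\varphi(gn)=\varphi(n')$ with $n,n'\in N$. Then $g\in H$, so $g=k\exp(i\zeta)$ with $k\in K$ and $\zeta\in\operatorname{Lie}K$. The function $t\mapsto\|\exp(it\zeta)\varphi(n)\|^2$ is convex, so the path $\exp(it\zeta)\varphi(n)$, $0\le t\le1$, stays in $S_\varepsilon$. By uniqueness of lifts, its lift to $N$ is $\exp(it\zeta)n$. Hence $gn\in N$, and $gn=n'$.

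\emph{Step 2: $\bar\varphi$ is \'etale at $b=\rho(w)$.} By Lemma~\ref{lem:sat} there is an open set $D''\ni b$ with $\rho^{-1}(D'')\subset G\cdot N$, and then an open set $D\ni\pi(x)$ with $\pi^{-1}(D)\subset\varphi(\rho^{-1}D'')$. Put $D'=D''\cap\bar\varphi^{-1}(D)$. Then $\varphi:\rho^{-1}(D')\to\pi^{-1}(D)$ is biholomorphic, and so is the induced map $\bar\varphi:D'\to D$ of quotients. Replacing $B$ by a Zariski-neighbourhood of $b$, we may assume that $\bar\varphi$ is \'etale.

\emph{Step 3.} The morphism $\chi=(\varphi,\rho):W\to U\times_QB$ is \'etale, since both sides are \'etale over $U$. The points of $B$ over which $\chi$ is not bijective form a constructible set disjoint from $D'$. By (A1), its Zariski-closure does not contain $b$. After this closure is removed, $\chi$ is an isomorphism. Thus $\pi$ is a good quotient \'etale locally on $Q$. Affineness and the condition on invariants both descend, so $\pi$ is a good quotient.
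\end{proof}

\subsection{Non-reductive groups}
The construction below glues trivial $(\C,+)$-bundles in the manner of Danielewski and Fieseler \cite{Fie}. As in Neeman's example \cite{N2}, the Stein property comes from Serre's observation that a non-trivial principal $(\C,+)$-bundle over an elliptic curve is biholomorphic to $(\C^*)^2$; see \cite[Ch.~VI, \S3]{Ha}. The map in Step~2 is suggested by Okamoto's symmetry of the sixth Painlev\'e equation, but the verification is direct.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In Steps 1--3 we take $G=(\C,+)$.

\emph{Step 1: the construction.} Fix distinct $e_1,\dots,e_4\in\C$. For $v\in\C^2$ put
\[l_j(v)=v_2-e_jv_1,\qquad f_{ij}=\frac{e_i-e_j}{l_il_j}=\frac1{v_1l_i}-\frac1{v_1l_j}.\]
Obtain $Q$ from $\PP^2\supset\C^2$ by blowing up points over the line at infinity until every $f_{ij}$ is a morphism $Q\to\PP^1$. Take four copies of $Q\times\C$, with fibre coordinates $t_1,\dots,t_4$, and glue them by $t_i=t_j+f_{ij}$ wherever $f_{ij}\ne\infty$. The graphs of the gluing maps are closed, so the result is a separated smooth variety $U$ with a morphism $\pi:U\to Q$.

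The group acts freely by translating the $t_j$, and the four zero sections meet every orbit. Each fibre consists of at most four closed orbits. Each copy of $Q\times\C$ is dense in $U$, so invariant maps factor through $\pi$, also locally over $Q$. Hence $\pi$ is the categorical quotient and $(\pi_*\HH_U)^G=\HH_Q$.

At a point of the line at infinity at most one $l_i$ vanishes. So near a point of $Q\setminus\C^2$, three of the four copies coincide. Either the remaining copy, say the $i$-th, coincides with them too, or $\gamma=1/f_{ij}$ is regular near the point. In the second case the functions
\[a=\gamma t_i=\gamma t_j+1,\qquad b=t_i(a-1)=t_ja\]
identify $U$, locally over $Q$, with the hypersurface $\gamma b=a(a-1)$ in $Q\times\C^2$. The inverse is $t_i=b/(a-1)$ for $a\ne1$ and $t_j=b/a$ for $a\ne0$. Thus $\pi$ is affine near $Q\setminus\C^2$. It remains to show that $V=\pi^{-1}(\C^2)$ is Stein but not affine.

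\emph{Step 2: $V$ is Stein.} Let $V_j\cong\C^3$ be the four charts of $V$. The divisor $D_j=\{l_j(v)=0\}\subset V_j$ meets no other chart. The formulas
\[w=t_jv-\frac{(1,e_j)}{l_j(v)}\]
agree on overlaps. They identify $V\setminus\bigcup_jD_j$ with $SL_2=\{(v,w):v_1w_2-v_2w_1=1\}$, and $V_j\setminus D_j$ with the subset $l_j(v)\ne0$.

Let $P(\xi)=\prod_j(\xi-e_j)$ and $P_j=P/(\xi-e_j)$. Let $E$ be the elliptic curve $\eta^2=P(\xi)$, with second chart $\xi'=1/\xi$, $\eta'=\eta/\xi^2$. Let $\Sigma\to E$ be the $(\C,+)$-bundle whose fibre coordinates $\tau,\tau'$ over the two charts satisfy $\tau'=\tau-\eta/\xi$.

This bundle is non-trivial. Indeed, a section would be a function $\tau$ with at most simple poles over $\xi=\infty$ and no others, hence of the form $c_0+c_1\xi$. But $\eta/\xi$ is asymptotic to $\xi$ at one point over $\infty$ and to $-\xi$ at the other. So $\Sigma$ is Stein.

The quotient $\bar\Sigma$ of $\Sigma$ by $(\xi,\eta,\tau)\mapsto(\xi,-\eta,-\tau)$ is therefore a quasi-projective Stein surface. Its first chart has coordinates $\xi$, $\alpha=\eta\tau$, $\beta=\tau^2$, with $\alpha^2=P(\xi)\beta$, and similarly for the second. Define a morphism $\phi:SL_2\to\bar\Sigma$ by
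\[\xi=\frac{w_2}{w_1},\ \ \tau=v_1w_1\eta\quad(w_1\ne0),\qquad\quad \xi'=\frac{w_1}{w_2},\ \ \tau'=v_2w_2\eta'\quad(w_2\ne0).\]
The sign of $\eta$ does not matter. The two formulas agree because $\xi^2v_1w_1-\xi=v_2w_2$.

On $V_j$ write $l_j=l_j(v)$ and $u=t_jl_jv_1-1$, a unit near $D_j$. Then $w_1=u/l_j$ and $l_j(w)=t_jl_j$. Hence
\[\xi=e_j+\frac{t_jl_j^2}{u},\qquad\alpha=P_j(\xi)\,v_1t_jl_j,\qquad\beta=P_j(\xi)\,v_1^2t_ju.\]
So $\phi$ extends to a morphism $V\to\bar\Sigma$, with $\xi=e_j$ on $D_j$.

We claim that $\phi$ is affine. As $\bar\Sigma$ is separated, it suffices to cover it by Zariski-open sets whose preimages lie in affine open subsets of $V$. The preimage of $\{\xi\ne e_1,\dots,e_4\}$ lies in $SL_2$. The set
\[\{\xi\ne\infty,\ P_j(\xi)\ne0,\ \alpha\ne P_j(\xi)\}\]
contains the fibre $\xi=e_j$. Its preimage misses $D_i$ for $i\ne j$. It also misses the points of $SL_2$ with $l_j(v)=0$, because on $SL_2$
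\[\alpha/P_j(\xi)=v_1l_j(w)=1+w_1l_j(v).\]
So the preimage lies in $V_j$, and the claim follows.

Since $\phi$ is affine and $\bar\Sigma$ is quasi-projective, $V$ is a closed subvariety of a vector bundle over $\bar\Sigma$. Therefore $V$ is Stein.

\emph{Step 3: $V$ is not affine.} Let $\C^*$ act on $V$ so that $v_1,v_2$ have weight $1$ and the $t_j$ have weight $-2$. The line $\{v=0\}\subset V_1$ is closed in $V$. If $V$ were affine, the function $t_1$ on this line would extend to a regular function $F\neq0$ of weight $-2$.

Over an algebraic closure of $\C(v_1,v_2)$, and for $i\neq j$, write
\[F=c\prod_{k=1}^n(t_j-\rho_k)=c\prod_{k=1}^n(t_i-\rho_k-f_{ij}).\]
Here $n$ and $c\in\C[v_1,v_2]$ do not depend on the chart, and $\deg c=2n-2$. Let $\nu$ extend the $l_j$-adic valuation. Both polynomials have coefficients in $\C[v_1,v_2]$, so Gauss's lemma gives
\[\nu(c)+\sum_k\min\{0,\nu(\rho_k)\}\ge0,\qquad\nu(c)+\sum_k\min\{0,\nu(\rho_k+f_{ij})\}\ge0.\]
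Since $\nu(f_{ij})=-1$, for each $k$ one of the two minima is at most $-1$. Adding the inequalities yields $\nu(c)\ge n/2$. This holds for all four $j$, so $\deg c\ge2n$, a contradiction.

\emph{Step 4: arbitrary $G$.} Choose a subgroup $N\cong(\C,+)$ of the unipotent radical $R$ of $G$. Since $R/N$ is an affine space, the Levi decomposition shows that $G/N$ is affine. So the $N$-bundle $G\to G/N$ is trivial, and $G\times_NU\cong(G/N)\times U$ over $Q$. This space is locally Stein but not affine over $Q$. Its $G$-orbits and $G$-invariant maps correspond to the $N$-orbits and $N$-invariant maps of $U$, so it has the other required properties as well.
\end{proof}

\part{Applications}
\section{Cocompact open sets}
\subsection{Existence of the quotient}
\begin{proof}[Proof of Theorem~\ref{thm:cocompact}]
(1) Apply Theorem~\ref{thm:open} to the map from $U$ to a point.

(2) We may assume that $G$ is connected. Form $r:\Gamma\to U$ and $q:\Gamma\to Y$ from the irreducible components of $U$, as in Section~\ref{sec:coh}. If $U=G\cdot C$ with $C$ compact, then $q(\Gamma)=q(r^{-1}C)$ is both open and compact. It meets every component of $Y$, so it equals $Y$.

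By Lemma~\ref{lem:descent}, $fr=\psi q$ for a holomorphic map $\psi$ on $Y$. By Remmert's theorem and (A3), $f(U)=\psi(Y)$ is analytic and comes from a complete algebraic space $Z$, and $\psi:Y\to Z$ is a morphism. The graph of $f$ is the constructible set $(r,\psi q)(\Gamma)$, so $f$ is a morphism.

(3) Let $\mathcal Q$ be the class of invariant morphisms from $U$ onto complete algebraic spaces. Say that $f'$ \emph{dominates} $f$ if $f$ factors through $f'$. Choose $f:U\to Z$ in $\mathcal Q$ for which the Zariski-closed set $\{f(x)=f(x')\}\subset U\times U$ is minimal.

If $f':U\to Z'$ in $\mathcal Q$ dominates $f$, then $Z'\to Z$ is proper and bijective. It is therefore finite, and birational on each component. So $Z'$ corresponds to a coherent $\OO_Z$-subalgebra of the normalisation of $\OO_Z$. Such subalgebras satisfy the ascending chain condition. Hence there is a member $\pi:U\to Q$ of $\mathcal Q$ such that $Q'\to Q$ is an isomorphism for every member $U\to Q'$ dominating it.

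Let $u$ be an invariant holomorphic map on $U$. By (2), the map $(\pi,u)$ onto its image belongs to $\mathcal Q$, and it dominates $\pi$. So $u=\bar u\pi$ for a unique holomorphic map $\bar u$. If $u$ is a morphism, then so is $\bar u$, by Lemma~\ref{lem:graph}.

Finally, by Theorem~\ref{thm:coh} the space $Q'=\operatorname{Spec}_Q(\pi_*\OO_U)^G$ is finite over $Q$. The morphism $U\to Q'$ is dominant with compact image, so it belongs to $\mathcal Q$. Hence $Q'=Q$. The analytic equality follows from Theorem~\ref{thm:coh}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reductive}]
By Lemma~\ref{lem:sat}, $U$ is cocompact. Apply parts (1) and (2) of Theorem~\ref{thm:cocompact}, and then Theorem~\ref{thm:aff}.
\end{proof}

\subsection{Compact orbit spaces}
On normal spaces, a purely topological hypothesis suffices for a geometric quotient. No condition on stabilisers is needed, and the action need not be proper.

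\begin{cor}
Let an algebraic group $G$ act on a normal algebraic space $X$. Let $U\subset X^h$ be an invariant open subset whose orbit space $U/G$ is compact and Hausdorff. Then $U$ is Zariski-open, and $U\to U/G$ is a morphism onto a complete algebraic space whose structure sheaf is the sheaf of invariants.
\end{cor}
\begin{proof}
The map $U\to U/G$ is open, so $U$ is cocompact and hence Zariski-open. The orbit relation in $U\times U$ is closed and constructible, hence Zariski-closed. The orbit dimension is therefore upper as well as lower semicontinuous, so it is locally constant.

The quotient of a normal complex space by an open equivalence relation with analytic graph and equidimensional classes is a complex space \cite{Ka,Gra}. So $U\to U/G$ is a categorical quotient among complex spaces. It therefore agrees with the quotient of Theorem~\ref{thm:cocompact}(3).
\end{proof}

\subsection{Non-algebraic groups}
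On a projective variety, Zariski-openness does not even require an algebraic action.

\begin{cor}
Let a connected complex Lie group $L$ act holomorphically on a projective variety $X$. Then every $L$-cocompact open subset $U\subset X^h$ is Zariski-open.
\end{cor}
\begin{proof}
Replace $L$ by its image in the algebraic group $\operatorname{Aut}^0(X)$, and let $G$ be its Zariski-closure. The complex subspace $\operatorname{Lie}L$ is stable under $\operatorname{Ad}L$, hence under $\operatorname{Ad}G$. So $L$ is normal in $G$.

Write $U=L\cdot C$ with $C$ compact. For $g\in G$ near the identity we have $gC\subset U$, and thus $gU=L\cdot gC\subset U$. As $G$ is connected, $U$ is $G$-invariant. Now Theorem~\ref{thm:cocompact}(1) applies.
\end{proof}

Here the quotient may be non-algebraic: diagonal Hopf surfaces are quotients of $(\C^2\setminus\{0\})\times\C^*\subset\PP^3$ by linear actions of $\C$.

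\section{Momentum map quotients}
Let $G=K^\C$ be reductive. Let $X$ be an algebraic $G$-variety with a $K$-invariant K\"ahler structure and a momentum map $\mu$, and put
\[X(\mu)=\{x\in X:\overline{G\cdot x}\cap\mu^{-1}(0)\ne\emptyset\}.\]
This set is open and has an analytic Hilbert quotient homeomorphic to $\mu^{-1}(0)/K$; see \cite{HL} and \cite[Thm.~11.1]{G2}. The following removes the hypothesis on singularities from parts (2) and (3) of \cite[Thm.~1.1]{G2} and from \cite[Cor.~11.4]{G2}.

\begin{cor}
If $\mu^{-1}(0)$ is compact, then $X(\mu)$ is Zariski-open, and $X(\mu)\to X(\mu)\hq G$ is a good quotient onto a complete algebraic space. As the K\"ahler structure and $\mu$ vary, only finitely many subsets of $X$ arise in this way.
\end{cor}
\begin{proof}
The first claim is a case of Corollary~\ref{cor:reductive}. The second follows because only finitely many invariant Zariski-open subsets of $X$ have a complete good quotient; see \cite{BB} and \cite[Thm.~1.1]{Zh}.
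\end{proof}

Without a hypothesis on the singularities, the quotient need not be projective \cite[Ex.~11.3]{G2}.

\end{document}
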